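\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title[Balanced restricted tangent bundles on hypersurfaces]{Balanced restricted tangent bundles on Fano hypersurfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mioranci's classification of the triples $(e,d,n)$ such that a general hypersurface of degree $d$ in $\P^n$ carries a rational curve of degree $e$ whose restricted tangent bundle is balanced. The proof is valid in every characteristic.
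\end{abstract}

\maketitle

\section{Introduction}

The deformations of a map $f:\P^1\to X$ to a smooth variety are governed by the bundle $f^*T_X$. The more evenly its degree is spread among its summands, the more values of $f$ can be moved independently. Mioranci \cite{Mi25} found the degrees in which the most even splitting occurs on a general projective hypersurface. In this paper, we give a short proof of that result. Throughout, $n\ge 3$ and the ground field $k$ is algebraically closed of arbitrary characteristic.

Every vector bundle on $\P^1$ has the form $\bigoplus \cO(a_i)$, and it is \textit{balanced} if no two of the $a_i$ differ by more than one. A \textit{rational curve} $C\subset X$ is the image of a map $f:\P^1\to X$ that is birational onto its image, and $T_X|_C$ stands for $f^*T_X$.

Rational curves with balanced normal bundle on general hypersurfaces were constructed by Coskun and Riedl \cite{CR} in degrees $e\le n$, and by Ran \cite{Ra20} in infinitely many degrees. In \cite{Ra22}, Ran obtains balanced restricted tangent bundles for large $e$ in certain arithmetic progressions. We refer to \cite{CLV} for a survey. The complete answer is given by the next two theorems, which appear in \cite{Mi25} under the assumption that the characteristic does not divide $e$.

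\begin{theorem}[see Proposition \ref{obstruction} and Theorem \ref{all_degrees}]\label{main}
Let $X\subset \P^n$ be a smooth hypersurface of degree $d$, with $3\le d\le n$.
\begin{enumerate}
\item If $e\le \frac{n-1}{n+1-d}$, then no rational curve $C\subset X$ of degree $e$ has $T_X|_C$ balanced.
\item If $X$ is general, then for every $e>\frac{n-1}{n+1-d}$ there is a rational curve $C\subset X$ of degree $e$ with $T_X|_C$ balanced. For $n\ge 4$, it can be chosen smooth.
\end{enumerate}
\end{theorem}

On quadrics, the answer depends on the parity of $e$.

\begin{theorem}[see Proposition \ref{parity} and Theorem \ref{quadrics}]\label{main_quadrics}
Let $X\subset \P^n$ be a smooth quadric and let $e\ge 1$.
\begin{enumerate}
\item If $e$ is even, some rational curve $C\subset X$ of degree $e$ has $T_X|_C\cong \cO(e)^{n-1}$.
\item If $e$ is odd, no rational curve $C\subset X$ of degree $e$ has $T_X|_C$ balanced, and some such curve has $T_X|_C\cong \cO(e-1)\oplus \cO(e)^{n-3}\oplus \cO(e+1)$.
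\end{enumerate}
\end{theorem}

As in \cite{Mi25}, we construct curves in a finite range of degrees and then glue them. The saving is in the first step. In \cite{Mi25}, it rests on families of explicit kernel matrices, an induction on $n$, and the theorems on normal bundles of \cite{CR} and \cite{Ra22}. We use none of these. We start from the bundle $E$ that we want, and embed it in $T_{\P^n}|_C$ so that it contains $T_C$. The quotient $T_{\P^n}|_C\to \cO(de)$ then factors through the normal bundle, and a regularity argument shows that it is the differential of a form of degree $d$. This settles all the required triples $(e,d,n)$ except four, for which we give examples. For quadrics, the obstruction comes from an alternating matrix of odd size, which replaces the ruled surface construction used in \cite{Mi25}.

Several ingredients have antecedents. Coskun and Riedl produce a balanced kernel by embedding it first \cite[Lemma 2.1]{CR}, and they lift maps $N_{C/\P^n}\to \cO(de)$ to equations \cite[Theorem 3.1]{CR}. We make the embedding relative to $T_C$, and extend the lifting to curves of degree up to $2n-2$ when $d\ge 5$. Our proof of the lifting is a variant of a known argument for squares of ideal sheaves; see \cite[Section 2]{Ve}, where Lazarsfeld is credited. Gluing lemmas more general than ours are in \cite{Ra20,Sm}. The parity argument is in the spirit of Mumford's theorem on theta characteristics \cite{Mu71}; for recent work on curves on quadrics, see \cite{Li}. All of these steps are proved below in the form we need.

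\subsection*{Organization of the paper}
Section 2 collects standard facts on deforming and gluing rational curves. Section 3 contains the main construction. Section 4 treats quadrics, and Section 5 gives the four examples on cubics and quartics. In Section 6, we glue curves and finish the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Vector bundles on rational curves}\label{bundles}

On a smooth rational curve, $\cO(j)$ is the line bundle of degree $j$, and $E(j)=E\otimes \cO(j)$. For bundles $E'$ and $E$ on $\P^1$ of the same rank and degree, we write $E'\preceq E$ if
\[ h^0(E'(j))\le h^0(E(j)) \quad \text{for all } j. \]
By Riemann--Roch, we may use $h^1$ in place of $h^0$. It is enough to test finitely many $j$, ranging from one with $h^0(E(j))=0$ to one with $h^1(E(j))=0$. Hence the condition is open as $E'$ varies in a family. It forces the degrees of the summands of $E'$ to lie between the least and the greatest of those of $E$. In particular, $E'$ is globally generated if $E$ is, and $E'\cong E$ if $E$ is balanced.

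Let $E^+$ be obtained from $E$ by adding one to the degree of a smallest summand. If $E$ is balanced, so is $E^+$. Since $h^1(E^+(j))=\max\{h^1(E(j))-1,0\}$, the relation $E'\preceq E$ implies $(E')^+\preceq E^+$.

\subsection{Restricted tangent bundles of hypersurfaces}

If $f$ is a map of degree $e$ from $\P^1$ to the smooth locus of a hypersurface $X\subset \P^n$ of degree $d$, then $f^*T_X$ has rank $n-1$ and degree $e(n+1-d)$. The first part of Theorem \ref{main} follows at once, by the same argument as in \cite{Mi25}. It also rules out all $d>n$.

\begin{proposition}\label{obstruction}
Let $C$ be a rational curve of degree $e$ on a smooth hypersurface $X\subset \P^n$ of degree $d$. If $T_X|_C$ is balanced, then $e(n+1-d)>n-1$.
\end{proposition}
\begin{proof}
The differential $\cO(2)=T_{\P^1}\to T_X|_C$ is nonzero, so some summand has degree at least $2$. By balancedness, all the others have degree at least $1$.
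\end{proof}

\subsection{Deformations of rational curves}\label{deformations}

We use the standard smoothness criterion for spaces of maps \cite[Theorem II.1.7]{Ko}. Over a smooth variety $S$, let $\mathcal{C}$ be a flat projective family of nodal curves and $\mathcal{Y}$ a smooth quasi-projective family. The scheme of pairs $(u\in S,\ f:\mathcal{C}_u\to \mathcal{Y}_u)$ is smooth over $S$ wherever $H^1(f^*T_{\mathcal{Y}_u})=0$. Likewise, if $X$ is smooth and $Z\subset \P^1$ is a finite subscheme, then the restriction $\Mor(\P^1,X)\to \Mor(Z,X)$ is smooth wherever $H^1(f^*T_X(-Z))=0$. Recall that smooth morphisms are open.

\begin{lemma}\label{spread}
Let $f_0$ be a map of degree $e$ from $\P^1$ to the smooth locus of a hypersurface $X_0\subset \P^n$, with $E=f_0^*T_{X_0}$ globally generated. Then a general hypersurface $X$ of the same degree admits a map $f:\P^1\to X$ of degree $e$ with $f^*T_X\preceq E$.
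\end{lemma}
\begin{proof}
Apply the criterion to the relative smooth locus of the universal hypersurface, using $H^1(E)=0$ and the openness of $\preceq$.
\end{proof}

\begin{lemma}\label{birational}
Let $X$ be a smooth projective variety of dimension $r\ge 2$, and let $f:\P^1\to X$ have $f^*T_X$ ample. A general deformation of $f$ is birational onto its image, and is an embedding if $r\ge 3$.
\end{lemma}
\begin{proof}
Let $Z\subset \P^1$ have length two. The constant maps have codimension $r$ in $\Mor(Z,X)$, and restriction to $Z$ is smooth on the open set of maps that pull $T_X$ back to an ample bundle. So contracting $Z$ is a condition of codimension $r$ on this set. The subschemes $Z$ form a surface. Thus a general deformation contracts finitely many of them if $r=2$, and none if $r\ge 3$.
\end{proof}

We may therefore work with arbitrary maps $\P^1\to X$, and pass to rational curves at the end. We call a map $f$ \textit{balanced} if $f^*T_X$ is balanced.

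\subsection{Gluing rational curves}

\begin{lemma}\label{gluing}
Let $X\subset \P^n$ be a smooth hypersurface and let $f,g:\P^1\to X$ be maps. Suppose that $f^*T_X\preceq E$ with $E$ globally generated. In each of the following cases, there is a map $h:\P^1\to X$ of degree $\deg f+\deg g$ with the stated property.
\begin{enumerate}
\item If $g^*T_X\cong \cO(b)^{n-1}$ with $b\ge 0$, then $h^*T_X\preceq E(b)$.
\item If $g^*T_X\cong \cO(1)^{n-2}\oplus \cO(2)$, then $h^*T_X\preceq E^+(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation at $0$ is smooth at $f$ and at $g$, and $X$ is irreducible. After deforming both maps, we may thus assume that $f(0)=g(0)=x$. By Section \ref{bundles}, we may then replace $E$ by $f^*T_X=\bigoplus \cO(a_i)$, where $a_1$ is minimal.

In case (1), put $P=0\subset T_xX$. In case (2), put $b=1$. Since $H^1(g^*T_X(-2))=0$, we can deform $g$, keeping $g(0)=x$, so that $g'(0)$ is not in the fiber of $\bigoplus_{i>1}\cO(a_i)$. Let $P\subset T_xX$ be the line spanned by $g'(0)$. It is the fiber of $\cO(2)\subset g^*T_X$, because $dg$ maps $T_{\P^1}$ into that summand. As $E(-a_1)$ is globally generated, we can choose the summand $\cO(a_1)\subset E$ to have fiber $P$ as well.

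Let $E_P\subset E$ be the sheaf of sections whose value at $0$ lies in $P$. Then $E_P(b+1)$ is $E(b)$ in case (1), and $E^+(1)$ in case (2). In both cases, evaluation at $0$ identifies $H^0(g^*T_X(-b-1))$ with $P$.

Blow up $\P^1\times \mathbb{A}^1$ at $(0,0)$. The fiber over $0\in \mathbb{A}^1$ becomes a nodal curve $\Gamma_1\cup \Gamma_2$, with $\Gamma_2$ exceptional. Let $h_0$ be the map given by $f$ on $\Gamma_1$ and by $g$ on $\Gamma_2$. The sequence
\[ 0\longrightarrow g^*T_X(-1)\longrightarrow h_0^*T_X\longrightarrow f^*T_X\longrightarrow 0 \]
gives $H^1(h_0^*T_X)=0$, so $h_0$ deforms to a map $h$ on a smooth fiber. The line bundle $M_j=\mathrm{pr}_1^*\cO(j)\otimes \cO((b+1)\Gamma_2)$ has degree $j$ on the smooth fibers, $j+b+1$ on $\Gamma_1$, and $-b-1$ on $\Gamma_2$. For general $h$, semicontinuity gives
\[ h^0(h^*T_X(j))\le h^0(h_0^*T_X\otimes M_j)=h^0(E_P(j+b+1)). \]
Hence $h^*T_X\preceq E_P(b+1)$.
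\end{proof}

\section{The embedding method}

Let $C\subset \P^n$ be a smooth rational curve of degree $e$, with ideal sheaf $\cI$ and normal bundle $N$. A form $F$ of degree $d$ vanishing on $C$ has a differential $dF:N\to \cO(de)$. We first show that every such map is a differential when $d$ is large enough. The curve $C$ is \textit{$m$-normal} if $H^0(\cO_{\P^n}(m))\to H^0(\cO(me))$ is surjective, or equivalently if $H^1(\cI(m))=0$.

Recall that a coherent sheaf $\mathcal{F}$ on $\P^n$ is \textit{$m$-regular} if $H^i(\mathcal{F}(m-i))=0$ for all $i>0$. In that case, $\mathcal{F}(m)$ is globally generated and $\mathcal{F}$ is $(m+1)$-regular \cite[Lecture 14]{Mu66}.

\begin{lemma}\label{lifting}
Suppose that $C$ is $m$-normal for some $m\ge 1$, and that $d\ge 2m+1$. Then every map $N\to \cO(de)$ equals $dF$ for some $F\in H^0(\cI(d))$.
\end{lemma}
\begin{proof}
The sheaf $\cI$ is $(m+1)$-regular: we have $H^1(\cI(m))=0$ by assumption, $H^2(\cI(m-1))=H^1(\cO((m-1)e))=0$, and the higher groups agree with those of $\cO_{\P^n}$. With $V=H^0(\cI(m+1))$, we get an exact sequence
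\[ 0\longrightarrow K\longrightarrow V\otimes \cO_{\P^n}\longrightarrow \cI(m+1)\longrightarrow 0. \]
Here $K$ is $1$-regular. Indeed, $H^1(K)=0$ by the choice of $V$, and for $i\ge 2$ the group $H^i(K(1-i))$ is a quotient of $H^{i-1}(\cI(m+2-i))=0$.

Put $l=d-m-1\ge m$. Twisting by $\cO_{\P^n}(l)$ and restricting to $C$, we obtain the exact sequence
\[ K(l)|_C\longrightarrow V\otimes \cO(le)\longrightarrow N^*(de)\longrightarrow 0. \]
Since $l\ge 1$, the image of the first map is a globally generated sheaf on $\P^1$, so it has no $H^1$. Hence every section of $N^*(de)$ can be written as $\sum g_i\,dF_i$, with $F_i\in V$ and $g_i\in H^0(\cO(le))$. Since $l\ge m$, regularity gives $H^1(\cI(l))=0$, so each $g_i$ lifts to a form $G_i$ of degree $l$. Take $F=\sum G_iF_i$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{realization}
Suppose that $C$ is $m$-normal for some $m\ge 1$, and that $d\ge 2m+1$. Let
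\[ 0\longrightarrow \cO(2)\longrightarrow E\longrightarrow Q\longrightarrow 0 \]
be an exact sequence of vector bundles on $C$, where $E$ has rank $n-1$ and degree $e(n+1-d)$, and every summand of $Q$ has degree at most $e$. Then there is a hypersurface $X\supset C$ of degree $d$, smooth along $C$, with $T_X|_C\cong E$.
\end{proposition}
\begin{proof}
Let $T=T_{\P^n}|_C$. By the Euler sequence, its summands have degree at least $e$. So $Q^*\otimes T$ is globally generated and $\Ext^1(Q,T)=0$. Therefore the inclusion $\cO(2)\cong T_C\subset T$ extends to a map $\alpha:E\to T$, and these extensions form an affine space $W$ under $\Hom(Q,T)$.

At a point $p\in C$, the map $\alpha$ is injective on fibers exactly when the induced map $Q|_p\to N|_p$ is injective. By global generation, the affine map $W\to \Hom(Q|_p,N|_p)$ is surjective. Its target is the space of $(n-1)\times (n-2)$ matrices, in which the non-injective ones have codimension two. As $p$ varies in a curve, a general $\alpha\in W$ is injective on every fiber.

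The cokernel of such an $\alpha$ is a line bundle of degree $e(n+1)-\deg E=de$. The quotient map $T\to \cO(de)$ kills $T_C$, so it factors through $N$. By Lemma \ref{lifting}, it is the differential of a form $F\in H^0(\cI(d))$. Since it is surjective with kernel $E$, the hypersurface $X=V(F)$ is smooth along $C$ and $T_X|_C\cong E$.
\end{proof}

The balanced bundles we are looking for satisfy the hypothesis on $E$.

\begin{lemma}\label{subbundle}
Let $d\ge 3$ and $e\ge 1$, and let $E$ be balanced of rank $n-1$ and degree $e(n+1-d)>n-1$. Then $E$ has a subbundle $\cO(2)$ such that every summand of $Q=E/\cO(2)$ has degree at most $e$.
\end{lemma}
\begin{proof}
Write $E=\bigoplus \cO(a_i)$. The average of the $a_i$ lies strictly between $1$ and $e$, so $a_i\le e$ for all $i$. If some $a_i$ equals $2$, take that summand. Otherwise, $3\le a_i\le e$ for all $i$.

The integers $e-a_i$ then lie between $0$ and $e-2$, and their sum is $e(d-2)\ge e-2$. So we can cover $[0,e-2)$ by subintervals $[c_i,c_i+e-a_i)$, for suitable integers $0\le c_i\le a_i-2$. The monomials $s^{a_i-2-c_i}t^{c_i}$ define a map
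\[ E^*(e-1)=\bigoplus \cO(e-1-a_i)\longrightarrow \cO(e-3) \]
that is surjective on global sections, and hence surjective. Since $H^1(E^*(e-1))=0$, its kernel has no $H^1$. Dualizing and twisting gives a subbundle $\cO(2)\subset E$ with $H^1(Q^*(e-1))=0$, which is the claim.
\end{proof}

\begin{corollary}\label{low_degree}
Let $3\le d\le n$ and $e>\frac{n-1}{n+1-d}$. Suppose that $e\le n$, or that $d\ge 5$ and $e\le 2n-2$. Then a general hypersurface of degree $d$ in $\P^n$ admits a balanced map of degree $e$.
\end{corollary}
\begin{proof}
If $e\le n$, let $C$ be a rational normal curve in $\P^e\subset \P^n$. It is $1$-normal.

If $n<e\le 2n-2$, let $A$ consist of $0$, $e-1$, $e$ and the odd integers between $0$ and $e$. Then $|A|=\lceil e/2\rceil+2\le n+1$. Map $\P^1$ to $\P^n$ by the monomials $s^{e-a}t^a$ with $a\in A$, setting any remaining coordinates to zero. This is an embedding, because $A$ contains $0,1,e-1,e$. Its image $C$ is $2$-normal, because $A+\{0,1\}$ contains $0,\ldots,e$ and $A+\{e-1,e\}$ contains $e,\ldots,2e$.

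In both cases, Lemma \ref{subbundle} and Proposition \ref{realization} give a hypersurface of degree $d$, smooth along $C$, whose restricted tangent bundle is balanced. This bundle has positive degree, so it is globally generated and Lemma \ref{spread} applies.
\end{proof}

\section{Quadrics}

In this section, $X=V(q)\subset \P^n$ is a smooth quadric, and $B(x,y)=q(x+y)-q(x)-q(y)$ is the associated bilinear form.

\begin{proposition}\label{parity}
No map $f:\P^1\to X$ of odd degree $e$ is balanced.
\end{proposition}
\begin{proof}
Write $f=f(t)$ as a vector of coprime polynomials of degree at most $e$, and let $L\cong \cO(-e)$ be the corresponding subbundle of $\cO^{n+1}$. Then $f^*T_X(-e)\cong L^\perp/L$, where $L^\perp$ is the kernel of $B(f,\cdot)$. This bundle has degree zero, so it is balanced only if it is trivial. It suffices to find a nonzero section with a zero.

Choose distinct $t_1,\ldots,t_e\in k$, and define an $e\times e$ matrix $M$ by
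\[ M_{ii}=0, \qquad M_{ij}=\frac{B(f(t_i),f(t_j))}{t_i-t_j} \quad (i\ne j). \]
It is alternating of odd size, so $Mc=0$ for some $c\ne 0$. Put
\[ v(t)=\sum_{j=1}^e \frac{c_jf(t_j)}{t-t_j}. \]
From $q(f)=0$ we get $B(f,f)=B(f',f)=0$, so $B(f(t),f(t_j))$ vanishes to order at least two at $t_j$. Hence $B(f,v)$ is a polynomial of degree less than $e$, whose value at $t_i$ is $(Mc)_i=0$. Thus $B(f,v)=0$, and $v$ is a nonzero rational section of $L^\perp$.

The class of $v$ in $L^\perp/L$ is regular at each $t_j$, since $v-c_jf(t)/(t-t_j)$ is. It is therefore a global section, and it vanishes at $\infty$. If it were zero, then $v$ would be a nonzero section of $L(t_1+\cdots+t_e-\infty)\cong \cO(-1)$, which is impossible.
\end{proof}

For existence, we attach conics as in \cite{Mi25}.

\begin{theorem}\label{quadrics}
For $e\ge 1$, let $E_e=\cO(e)^{n-1}$ if $e$ is even, and $E_e=\cO(e-1)\oplus \cO(e)^{n-3}\oplus \cO(e+1)$ if $e$ is odd. Then $X$ contains a rational curve $C$ of degree $e$ with $T_X|_C\cong E_e$. For $n\ge 4$, it can be chosen smooth.
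\end{theorem}
\begin{proof}
The normal bundle of a line in $X$ is a subbundle of $\cO(1)^{n-1}$ of rank $n-2$ and degree $n-3$, so it is $\cO\oplus \cO(1)^{n-3}$. The normal bundle of a smooth plane section is $\cO(2)^{n-2}$. In both cases $\Ext^1(N_{C/X},\cO(2))=0$, so $T_X|_C\cong \cO(2)\oplus N_{C/X}$. This settles $e=1,2$.

Taking $g$ to be a conic in Lemma \ref{gluing}(1), we get by induction a map $f$ of each degree $e\ge 3$ with $f^*T_X\preceq E_e$. By Lemma \ref{birational}, we may take $f$ birational onto its image, and an embedding if $n\ge 4$. If $e$ is even, we are done. If $e$ is odd, the summands of $f^*T_X$ have degrees between $e-1$ and $e+1$, and at most one has degree $e+1$. So $f^*T_X$ is $E_e$ or $\cO(e)^{n-1}$, and Proposition \ref{parity} excludes the latter.
\end{proof}

\section{Cubics and quartics}

We will need four triples that Corollary \ref{low_degree} does not cover. The second was treated in characteristic different from $5$ in \cite[Proposition 3.7]{CR}, by way of the normal bundle.

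\begin{proposition}\label{examples}
Let $(e,d,n)$ be one of $(4,3,3)$, $(5,4,4)$, $(6,4,4)$ and $(6,4,5)$. Then a general hypersurface of degree $d$ in $\P^n$ admits a balanced map of degree $e$.
\end{proposition}
\begin{proof}
By Lemma \ref{spread}, one example for each triple suffices.

The blowup $X$ of $\P^1\times \P^1$ at five general points, embedded by $-K_X$, is a smooth cubic surface. The diagonal avoids these points. It gives a curve $C\subset X$ with $T_X|_C\cong \cO(2)^2$ and degree $-K_X\cdot C=4$.

For $e\in \{5,6\}$, let $C\subset \P^4$ be the smooth curve $(1:t:t^2:t^{e-1}:t^e)$. It lies on the quartic $X=V(F)$, where
\[ F=x_0^2(x_0x_2-x_1^2)+x_0x_3(x_2x_3-x_1x_4)+x_4^{6-e}(x_3^{e-2}-x_2x_4^{e-3}). \]
After homogenizing, the relations between consecutive coordinates
\[ \omega_1=dx_1-t\,dx_0,\quad \omega_2=dx_2-t\,dx_1,\quad \omega_3=dx_3-t^{e-3}dx_2,\quad \omega_4=dx_4-t\,dx_3 \]
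are independent at every point of $\P^1$. By the Euler sequence, they give an isomorphism
\[ T_{\P^4}|_C\cong \cO(e+1)\oplus \cO(e+1)\oplus \cO(2e-3)\oplus \cO(e+1). \]
Along $C$, the three terms of $F$ have differentials
\[ \omega_2-t\omega_1,\qquad t^{2e-2}\omega_2-t^e\omega_4,\qquad t^{2e+3}\omega_3-(e-3)t^{2e+2}\omega_4. \]
So $dF:T_{\P^4}|_C\to \cO(4e)$ has entries
\[ (\delta_1,\delta_2,\delta_3,\delta_4)=\left(-t,\ \ 1+t^{2e-2},\ \ t^{2e+3},\ \ -t^e-(e-3)t^{2e+2}\right). \]
The first two have no common zero in $\mathbb{A}^1$, and $\delta_3\in H^0(\cO(2e+3))$ does not vanish at $\infty$. Hence $X$ is smooth along $C$.

For $(6,4,5)$, place the same sextic in $V(x_5)\subset \P^5$, and take
\[ X=V\left(F+x_5(x_0^3+x_1^3+x_1x_4^2)\right). \]
This adds a summand $\cO(6)$ to the source of the differential, with entry $\delta_5=1+t^3+t^{13}$.

We claim that $H^0(T_X|_C(-j))=0$, where $j=3$ for $n=4$ and $j=4$ for $n=5$. This says that the images $t^a\delta_i$ of the monomial basis of $H^0(T_{\P^n}|_C(-j))$ are linearly independent. The table lists these images up to sign, with the last three rows reduced modulo the monomials in the first two.
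\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
 & (5,4,4) & (6,4,4) & (6,4,5)\\ \hline
\delta_1 & t,\ldots,t^4 & t,\ldots,t^5 & t,\ldots,t^4\\
\delta_3 & t^{13},\ldots,t^{17} & t^{15},\ldots,t^{21} & t^{15},\ldots,t^{20}\\
\delta_2 & 1+t^8,\ t^9,t^{10},t^{11} & 1+t^{10},\ t^{11},\ldots,t^{14} & 1+t^{10},\ t^{11},t^{12},t^{13}\\
\delta_4 & t^5+2t^{12},\ t^6,t^7,t^8 & t^6+3t^{14},\ t^7,\ldots,t^{10} & t^6+3t^{14},\ t^7,t^8,t^9\\
\delta_5 & & & 1,\ t^{14},\ t^5
\end{array}
\]
In each column the monomials are distinct, and each binomial contains, with coefficient $1$, a power of $t$ that appears nowhere else in that column. This proves the claim in every characteristic.

All summands of $T_X|_C$ thus have degree less than $j$. Comparing ranks and degrees, we find that $T_X|_C$ is $\cO(1)\oplus \cO(2)^2$, $\cO(2)^3$ and $\cO(3)^4$, respectively.
\end{proof}

\section{Higher-degree curves}

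\begin{theorem}\label{all_degrees}
Let $X\subset \P^n$ be a general hypersurface of degree $d$, with $3\le d\le n$. For every $e>\frac{n-1}{n+1-d}$, there is a rational curve $C\subset X$ of degree $e$ with $T_X|_C$ balanced. For $n\ge 4$, it can be chosen smooth.
\end{theorem}
\begin{proof}
A balanced bundle whose degree exceeds its rank is ample. By Lemma \ref{birational} and the openness of balancedness, it is enough to find a balanced map of each degree $e$. We start with the $n-1$ consecutive integers in the range
\begin{equation}\label{range}
\frac{n-1}{n+1-d}<e\le \frac{n-1}{n+1-d}+n-1=n+\frac{d-2}{n+1-d}.
\end{equation}
They are at most $2n-2$, so Corollary \ref{low_degree} applies unless $d\le 4$ and $e>n$. In that case, \eqref{range} leaves exactly the four triples of Proposition \ref{examples}. Thus $X$ admits balanced maps of all degrees in \eqref{range}.

Suppose that $d<n$. Then $n-1$ lies in \eqref{range}, and a balanced map $g$ of this degree has $g^*T_X\cong \cO(n+1-d)^{n-1}$. By Lemma \ref{gluing}(1), a balanced map of degree $e$ yields one of degree $e+n-1$. This gives all the remaining degrees.

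Suppose that $d=n$. Then \eqref{range} reads $n\le e\le 2n-2$, and a balanced map $g$ of degree $n$ has $g^*T_X\cong \cO(1)^{n-2}\oplus \cO(2)$. By Lemma \ref{gluing}(2), a balanced map of degree $e$ yields one of degree $e+n$. So it remains to treat $e=2n-1$. Apply Proposition \ref{realization} to a rational normal curve of degree $n-1$ and the bundle
\[ E=\cO\oplus \cO(1)^{n-3}\oplus \cO(2). \]
By Lemma \ref{spread}, there is a map $f:\P^1\to X$ of degree $n-1$ with $f^*T_X\preceq E$. Since $E^+$ is balanced, Lemma \ref{gluing}(2) applied to $f$ and $g$ gives a balanced map of degree $2n-1$.

We have imposed only finitely many open conditions on $X$, so a single dense open set of hypersurfaces works for all $e$.
\end{proof}

\begin{remark}
The case $d=n$ does need its own gluing. The last step of \cite{Mi25}, in the version of July 2025, attaches curves of degree $n-1$ with restricted tangent bundle $\cO(n+1-d)^{n-1}$. When $d=n$, there are no such curves, by Proposition \ref{obstruction}. Lemma \ref{gluing}(2) supplies this case.
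\end{remark}

\end{document}
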